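# Work needed to drive a thermodynamic system between two distributions with a potential of finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least work that carries an overdamped system from one distribution to another in a given time is known from optimal transport, provided that arbitrarily deep potentials are available. Here the depth of the potential is limited to $H$, while its shape remains free. For every depth, duration and dimension, the minimum dissipation is shown to equal the value of a convex transport problem with two phases. In fast driving it exceeds the optimal transport value by the factor $\coth^2(H/2k_BT)$, and for shallow potentials it is set by the Schrödinger bridge. In one dimension, the next term of the fast-driving expansion is obtained, together with a necessary and sufficient condition for the unrestricted bound to remain sharp. Two explicit examples are given.

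## Introduction

Small systems are commonly driven out of equilibrium by energy landscapes that change in time. A motor protein switches between binding potentials, and colloidal engines and memories are operated by reshaping optical or electrical traps. These landscapes can have many shapes, but their depth is limited by a binding energy or by the power of the source.

The second law bounds the work by $W\ge\Delta E-T\Delta S$, where $\Delta E$ and $\Delta S$ are the changes in internal energy and entropy. In a finite time $t$ more is needed. Zhang [1] showed that the minimum work to drive a density $\rho_0$ to a density $\rho_1$ on an interval is

$$W^*=\Delta E-T\Delta S+\xi\,\mathcal W_2^2/t. \tag{1}$$

Here $\xi$ is the drag coefficient and $\mathcal W_2$ is the quadratic Wasserstein distance between $\rho_0$ and $\rho_1$. The potential that attains (1) has a depth growing like $1/t$, so no given device can realise it at short times.

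In [2], the bound (1) had been derived in any dimension from optimal transport [3]. In [4], it was developed into speed limits and extended to discrete systems, and in [5] it was applied to bit erasure under full control. Restricted control has also received attention. In [6], a harmonic trap of bounded stiffness was optimised. In [7], protocols with finitely many parameters were treated, and in [8], bounds were obtained from symmetry and modularity constraints. Recent studies consider limits on the rate of change of the control [9] and fast erasure with a linear–quadratic trap [10]. To my knowledge, the minimum over all potentials of a given depth has not been determined.

This paper determines that minimum. The main result is the exact formula (5), which reduces to (1) as $H\to\infty$. Its explicit consequences are the speed limit (15), the sharp limits (16) and (17), and the one-dimensional results (18) and (19).

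## Optimal driving with a potential of finite depth

The system moves in a bounded convex domain $\Omega\subset\mathbb R^d$ with smooth reflecting boundary and outward normal $\nu$. The case $\Omega=(0,L)$ is that of [1]. Units are chosen so that $k_BT=\xi=1$. Dots denote derivatives in the time $\tau\in[0,t]$, and $\iint$ denotes integration over $\Omega\times[0,t]$. The densities $\rho_0,\rho_1$ are smooth and strictly positive. Smoothness and strict inequalities are always meant up to the boundary.

A *path* is a smooth pair $(\rho,j)$ with $\rho>0$ and

$$\dot\rho+\nabla\cdot j=0,\qquad j\cdot\nu=0,\qquad \rho(\cdot,0)=\rho_0,\qquad\rho(\cdot,t)=\rho_1 .$$

Its velocity is $v=j/\rho$. A *protocol of depth $H$* is a smooth potential with $0\le V(x,\tau)\le H$ that generates a path through the Fokker–Planck relation

$$v=-\nabla(V+\ln\rho). \tag{2}$$

As in [1,2], the work is

$$W=\Delta E-\Delta S+W_{\rm diss},\qquad W_{\rm diss}=\int_0^t\sigma\,d\tau,\qquad \sigma=\int_\Omega\rho|v|^2dx .$$

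The potentials before and after the process are prescribed, and sudden switches at the two ends are allowed, so $\Delta E$ and $\Delta S$ are fixed. It remains to find the infimum $W^*_{\rm diss}(t;H)$ of $W_{\rm diss}$ over protocols of depth $H$. Throughout,

$$K=e^H,\qquad \kappa=\tanh(H/2),\qquad s=\sinh(H/2).$$

### A convex lower bound

For a protocol, put $h=e^V\rho$. Then $\rho\le h\le K\rho$, and (2) reads $\nabla h=-hv$. Define

$$\rho_-=\frac{K\rho-h}{K-1},\quad \rho_+=\frac{h-\rho}{K-1},\quad j_-=\frac{Kj+\nabla h}{K-1},\quad j_+=-\frac{j+\nabla h}{K-1}. \tag{3}$$

These may be pictured as the populations and fluxes at the bottom and at the top of the potential. Equivalently,

$$\rho=\rho_-+\rho_+,\quad j=j_-+j_+,\quad h=\rho_-+K\rho_+,\quad j_-+Kj_+=-\nabla h. \tag{4}$$

Now discard the relation $\nabla h=-hv$. Call $(\rho,j,h)$ a *two-phase flow* if $(\rho,j)$ is a path and $h$ is any smooth function with $\rho<h<K\rho$. Every path gives such a flow, for instance with $h=\sqrt K\rho$. The main result is that, for all $t>0$ and $H>0$,

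$$\boxed{\,W^*_{\rm diss}(t;H)=\inf_{\text{two-phase flows}}\mathcal A,\qquad \mathcal A=\iint\left(\frac{|j_-|^2}{\rho_-}+\frac{|j_+|^2}{\rho_+}\right).} \tag{5}$$

The action $\mathcal A$ is convex and the constraints are linear.

One inequality in (5) is immediate. For a protocol, (3) gives $j_\pm=\rho_\pm v$, so $\mathcal A=W_{\rm diss}$, with the convention $0/0=0$. Mixing $(\rho,j,h)$ with a fraction $\delta$ of $(\rho,j,\sqrt K\rho)$ gives a two-phase flow. By convexity its action is at most $W_{\rm diss}+O(\delta)$. Hence $W^*_{\rm diss}\ge\inf\mathcal A$.

### The bound is sharp

Fix a two-phase flow, and write

$$v_\pm=j_\pm/\rho_\pm,\qquad u=v_--v_+,\qquad \psi=\ln h .$$

Since $v_-=v+\rho_+u/\rho$ and $v_+=v-\rho_-u/\rho$, Eq. (4) gives

$$v+\nabla\psi=\frac{(K-1)\rho_-\rho_+}{\rho h}\,u. \tag{6}$$

We construct smooth potentials that reach $\rho_1$ exactly, satisfy $-o(1)\le V\le H+o(1)$, and dissipate at most $\mathcal A+o(1)$. This suffices. Indeed, the same triple $(\rho,j,h)$ is a two-phase flow for a slightly smaller $K$, with nearly the same action. Applying the construction to that $K$ and adding a small constant to $V$ gives a protocol of depth $H$.

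*Step 1: one may assume $u=0$ at $\tau=0$ and $\tau=t$.* Let $B$ be smooth on $[0,\infty)$ and supported in $[0,1]$, with $B(0)=0$ and $B'(0)=1$. Let $\ell$ be the distance to $\partial\Omega$. Replacing $h$ by $h-\delta B(\ell/\delta)\,\partial_\ell h$ makes $\partial_\nu h=0$.

The field $p_0=(j+\rho\nabla\psi)|_{\tau=0}$ is then tangent to the boundary. Replace

$$j\to j-B'(\tau/\delta)\,p_0,\qquad \rho\to\rho+\delta B(\tau/\delta)\,\nabla\cdot p_0 .$$

The new pair is a path, and $u(\cdot,0)=0$ by (6). The final time is treated in the same way.

Each replacement changes $\rho$ and $h$ by $O(\delta)$. It changes $j$ and $\nabla h$ by bounded amounts on a set of measure $O(\delta)$. Making the replacements successively, with small enough $\delta$ each time, therefore gives a two-phase flow with nearly the same action.

*Step 2: an algebraic identity.* Put

$$\theta=\rho_-/h\in(0,1),\qquad m=h(1-1/K),\qquad q=hv_--hv_+/K .$$

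By (4), $\rho=h/K+m\theta$, $v_-=-\nabla\psi+(1-\theta)u$ and $v_+=-\nabla\psi-\theta u$. For every real $\gamma$,

$$(\rho+m\gamma)(-\nabla\psi+\gamma u)=j+\gamma q+m(\gamma+\theta)(\gamma+\theta-1)\,u. \tag{7}$$

Both sides are quadratic in $\gamma$ with the same leading coefficient. Both equal $hv_-$ at $\gamma=1-\theta$ and $hv_+/K$ at $\gamma=-\theta$, which proves (7). These two values of $\gamma$ describe layers with $V=0$ and $V=H$, of density $h$ and $h/K$.

*Step 3: travelling layers.* Fix a small $r>0$. Cut $\Omega\times(0,t)$ into open cells by the hyperplanes $x_i\in r\mathbb Z$ and $\tau+x_1\in r\mathbb Z$.

Choose a smooth cutoff $0\le\chi\le1$ that vanishes near the boundary of every cell. No cutting hyperplane is a time slice. We may therefore require that $\{x:\chi(x,\tau)\ne1\}$ have measure at most $r$ for each $\tau\in[r,t-r]$.

In each cell, freeze $m,\theta,u,q$ at one point, and mark the frozen values with a bar. Write

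$$\bar u=bn,\qquad \bar q=\bar m\,c\,n+q^\perp,\qquad |n|=1,\qquad q^\perp\cdot n=0,$$

with $n$ arbitrary if $\bar u=0$.

Take the 1-periodic step function that equals $1-\bar\theta$ on a fraction $\bar\theta$ of the period and $-\bar\theta$ on the rest. Mollify it, changing it on at most a fraction $r$ of the period. The result $g$ has zero mean, so it has a periodic primitive $G$. In the cell, set $\Phi=\epsilon\chi\,G\big((n\cdot x-c\tau)/\epsilon\big)$ and

$$\begin{aligned}
\rho^\epsilon&=\rho+\bar m\,n\cdot\nabla\Phi,\qquad \psi^\epsilon=\psi-b\,\Phi,\\
j^\epsilon&=j-\bar m\,\dot\Phi\,n+(n\cdot\nabla\Phi)\,q^\perp-(q^\perp\cdot\nabla\Phi)\,n .
\end{aligned} \tag{8}$$

These fields are smooth. They satisfy the continuity equation, the no-flux condition and both end conditions exactly.

Let $\gamma=\chi\, g\big((n\cdot x-c\tau)/\epsilon\big)$, which lies in $[-\bar\theta,1-\bar\theta]$. Take $\epsilon$ small enough, depending on $r$. Then, with constants that depend only on the given flow, $\psi^\epsilon=\psi+O(r)$ and

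$$\rho^\epsilon=\rho+m\gamma+O(r),\quad j^\epsilon=j+\gamma q+O(r),\quad \nabla\psi^\epsilon=\nabla\psi-\gamma u+O(r).$$

In particular,

$$h/K-O(r)\le\rho^\epsilon\le h+O(r). \tag{9}$$

By (7), the residual $R=j^\epsilon+\rho^\epsilon\nabla\psi^\epsilon$ equals $-m(\gamma+\theta)(\gamma+\theta-1)u+O(r)$, and so it is bounded. For $\tau<r$ or $\tau>t-r$ it is $O(r)$, by Step 1. At every other time it is $O(r)$ outside a spatial set of measure $O(r)$, namely the set where $\chi\neq1$ or where the step function was modified. Thus

$$\sup_\tau\|R\|_{L^{d+1}(\Omega)}\to0\qquad(r\to0). \tag{10}$$

As $\epsilon\to0$, the two kinds of layer fill fractions $\bar\theta+O(r)$ and $1-\bar\theta+O(r)$ of each cell. Hence

$$\iint\frac{|j^\epsilon|^2}{\rho^\epsilon}=\iint\Big[\theta h|v_-|^2+(1-\theta)\frac hK|v_+|^2\Big]+O(r)=\mathcal A+O(r). \tag{11}$$

*Step 4: removal of the residual.* At each time, let $\phi$ be the zero-mean solution of

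$$\nabla\cdot(\rho^\epsilon\nabla\phi+R)=0,\qquad(\rho^\epsilon\nabla\phi+R)\cdot\nu=0 .$$

It is smooth in $x$ and $\tau$ by elliptic regularity. Stampacchia's truncation estimate [11] gives $\|\phi\|_\infty\le C\|R\|_{L^{d+1}}$. The constant depends only on $\Omega$ and on a lower bound for $\rho^\epsilon$, and not on the oscillations of $\rho^\epsilon$. For this Neumann problem the estimate follows by truncating at levels beyond the median of $\phi$ and using the Sobolev–Poincaré inequality.

Finally, set

$$V=\psi^\epsilon+\phi-\ln\rho^\epsilon .$$

Its Fokker–Planck flux is $\hat j=-\rho^\epsilon\nabla(\psi^\epsilon+\phi)$, which has the same divergence and normal component as $j^\epsilon$. So $V$ drives $\rho_0$ exactly to $\rho_1$. By (9) and (10), $V=\ln(h/\rho^\epsilon)+o(1)$ lies in $[-o(1),H+o(1)]$.

Integration by parts gives $\int|\hat j|^2/\rho^\epsilon=\int\hat j\cdot j^\epsilon/\rho^\epsilon$. The Cauchy–Schwarz inequality and (11) then give $W_{\rm diss}\le\mathcal A+O(r)$. This completes the proof of (5). It also shows that any depth $H>0$ is enough to reach any target in any time.

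## Causes of dissipation

The integrand of $\mathcal A$ equals $\rho|v|^2+\rho_-\rho_+|u|^2/\rho$. Put $U=\ln(h/\rho)$ and eliminate $u$ by (6). Then (5) becomes

$$W^*_{\rm diss}=\inf_{\text{paths},\ 0<U<H}\iint\rho\left[|v|^2+\frac{|v+\nabla\ln\rho+\nabla U|^2}{(e^{H-U}-1)(1-e^{-U})}\right]. \tag{12}$$

The first term is the friction of the mean flow, and it is the only term present in (1). The force required to produce this flow is $v+\nabla\ln\rho$. A part $-\nabla U$ can be supplied at no extra cost by a large-scale potential of allowed depth. The remainder must be pumped by travelling layers, and the second term is the price of this pumping.

The denominator in (12) has maximum value $s^2$, reached at $e^U=2K/(K+1)$. With this constant $U$, every path gives

$$\begin{aligned}
W^*_{\rm diss}&\le\iint\rho\Big[|v|^2+\frac{|v+\nabla\ln\rho|^2}{s^2}\Big]\\
&=\frac1{\kappa^2}\iint\rho|v|^2-\frac{2\Delta S}{s^2}+\frac1{s^2}\iint\frac{|\nabla\rho|^2}{\rho}.
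\end{aligned} \tag{13}$$

For lower bounds, put $w=2e^V/(K+1)$, so that $|w-1|\le\kappa$. Equation (2) gives $wj=-\nabla(w\rho)$, that is,

$$j=(1-w)\rho v-\nabla(w\rho). \tag{14}$$

### Correction of the end points

To use (13), approximate paths must be given the exact end points. Suppose that smooth solutions $(\rho^k,j^k)$ of the no-flux continuity equation have unit mass and $\rho^k\geq0$. Suppose also that their end points satisfy $\rho_i^k\le(1+o(1))\rho_i$ uniformly and $\rho_i^k\to\rho_i$ in $L^2$.

Fix $\delta\in(0,1)$. For large $k$, the remainders $r_i=\rho_i-(1-\delta)\rho_i^k$ are at least $\delta\rho_i/2$. Interpolate linearly between them, with flux $\nabla\zeta$, where $\Delta\zeta=(r_0-r_1)/t$ and $\partial_\nu\zeta=0$. Adding this to $(1-\delta)(\rho^k,j^k)$ gives a path.

The function $|j|^2/\rho$ is subadditive, and $r_i\to\delta\rho_i$ in $L^2$. So $\iint|j|^2/\rho$ rises by at most $O(\delta)$ as $k\to\infty$. If also $\nabla\rho_i^k\to\nabla\rho_i$ in $L^2$, the same holds for $\iint|j+\nabla\rho|^2/\rho$.

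For example, take the straight trajectories of an optimal coupling, contract them slightly towards an interior point, and mollify in space. The resulting flows meet the first set of conditions and have action at most $\mathcal W_2^2/t$. The Benamou–Brenier formula [3] therefore holds in our class: $\inf_{\rm paths}\iint\rho|v|^2=\mathcal W_2^2/t$. By (12) and (13), $W^*_{\rm diss}\to\mathcal W_2^2/t$ as $H\to\infty$, which recovers (1).

### Fast driving

By (14), $\rho$ is also the density of the normally reflected diffusion [12]

$$dY=(1-w)v\,d\tau+\sqrt{2w}\,d\mathsf B+\text{reflection},\qquad Y_0\sim\rho_0,$$

where $\mathsf B$ is a standard Brownian motion. Since $\Omega$ is convex, reflection does not increase $|Y_\tau-Y_0|$. For $y=\mathbb E|Y_\tau-Y_0|^2$, Itô's formula gives

$$y(\tau)\le z(\tau):=2d(1+\kappa)t+2\kappa\int_0^\tau\sqrt{y\sigma}\,d\tau' .$$

Thus $d\sqrt z/d\tau\le\kappa\sqrt\sigma$. Since $\mathcal W_2^2\le y(t)$, every protocol of depth $H$ obeys the speed limit

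$$t\ \ge\ \frac{\mathcal W_2^2}{\big(\kappa\sqrt{W_{\rm diss}}+\sqrt{2d(1+\kappa)}\big)^2}. \tag{15}$$

Conversely, take a nearly optimal path on $[0,1]$, rescale it to duration $t$, and insert it in (13). The last two terms stay bounded as $t\to0$. Together with (15), this proves

$$\lim_{t\to0}\,t\,W^*_{\rm diss}(t;H)=\coth^2(H/2)\,\mathcal W_2^2 . \tag{16}$$

Equivalently, in physical units, the minimum duration for a large work input $W$ is asymptotic to $\coth^2(H/2k_BT)\,\xi\mathcal W_2^2/W$.

### Shallow potentials

Let $P_\tau$ be the Neumann heat semigroup. Let $\mathcal I$ be the cost of the Schrödinger bridge. This is the least relative entropy of a process with end marginals $\rho_0,\rho_1$, taken with respect to free reflected diffusion started from $\rho_0$.

The kernel of $P_t$ is continuous and positive. Hence there are positive continuous functions $\alpha,\beta$ such that [13]

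$$\rho_0=\alpha P_t\beta,\qquad\rho_1=\beta P_t\alpha,\qquad\mathcal I=\int\rho_1\ln\beta-\int\rho_0\ln P_t\beta .$$

The first two relations show that $\alpha$ and $\beta$ are smooth. Put $\varphi_k=\ln P_{t-\tau+1/k}\beta$. It is smooth, has $\partial_\nu\varphi_k=0$, and solves $\dot\varphi_k+\Delta\varphi_k+|\nabla\varphi_k|^2=0$. For any protocol, (14) gives

$$\frac d{d\tau}\int\rho\varphi_k=\int\rho\big[\dot\varphi_k+w\Delta\varphi_k+(1-w)v\cdot\nabla\varphi_k\big]\le\frac{\kappa^2\sigma}4+\kappa\|\Delta\varphi_k\|_\infty .$$

Integrate in time, let $H\to0$, and then let $k\to\infty$. This gives $\liminf\kappa^2W^*_{\rm diss}\ge4\mathcal I$.

For the converse, normalise $\rho^k\propto(P_{\tau+1/k}\alpha)\,e^{\varphi_k}$ and take $j^k=2\rho^k\nabla\varphi_k-\nabla\rho^k$. This pair solves the no-flux continuity equation, and

$$\iint\frac{|j^k+\nabla\rho^k|^2}{\rho^k}=4\Big[\int\rho^k\varphi_k\Big]_0^t\to4\mathcal I .$$

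Its end points converge uniformly, and their gradients converge in $L^2$. After correcting the end points, the first line of (13) gives $\limsup s^2W^*_{\rm diss}\le4\mathcal I$. Hence, for every $t>0$,

$$\lim_{H\to0}H^2\,W^*_{\rm diss}(t;H)=16\,\mathcal I . \tag{17}$$

The depth thus interpolates between optimal transport and the Schrödinger bridge.

### When the unrestricted bound remains sharp

In the rest of this section $\Omega=(0,L)$, and primes denote $x$-derivatives. The unrestricted optimum $(\rho^*,v^*)$ follows straight characteristics [1,2]. It is smooth, and $v^*$ vanishes at the walls. Write $v^*=\varphi'$ with $\dot\varphi+\varphi'^2/2=0$. The corresponding potential is $V^*=-\varphi-\ln\rho^*$. We show that

$$W^*_{\rm diss}(t;H)=\frac{\mathcal W_2^2}t\quad\Longleftrightarrow\quad H\ge H_c(t):=\max_\tau\Big(\max_xV^*-\min_xV^*\Big). \tag{18}$$

Suppose that $H\ge H_c$, and take $h=\rho^*\exp(V^*-\min_xV^*)$. Mix it with a small fraction of $\sqrt K\rho^*$, and replace $\min_xV^*$ by a uniformly close smooth function of $\tau$. This gives two-phase flows with action tending to $\mathcal W_2^2/t$.

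For the converse, note that every path satisfies

$$\iint\rho(v-v^*)^2=\iint\rho v^2-2\Big[\int\rho\varphi\Big]_0^t=\iint\rho v^2-\frac{\mathcal W_2^2}t .$$

Suppose that the left side tends to zero along a sequence of protocols of depth $H$. Testing the continuity equation with smooth functions transported by $v^*$ shows that $\rho\to\rho^*$ weakly at each time.

Moreover, $(e^\varphi h)'=e^\varphi h\,(v^*-v)$ tends to zero in $L^1(dx\,d\tau)$, because $h\le K\rho$. Also $1\le\int h\,dx\le K$. So for almost every $\tau$, a subsequence of $h$ converges uniformly to $C(\tau)e^{-\varphi}$. Passing to the limit in $\rho\le h\le K\rho$ gives $1\le C(\tau)e^{V^*}\le K$. By continuity in $\tau$, $H_c\le H$, which proves (18).

### The entropic correction

On the interval, (16) can be refined to

$$W^*_{\rm diss}(t;H)=\coth^2(H/2)\,\frac{\mathcal W_2^2}t-\frac{2\Delta S}{\sinh^2(H/2)}+o(1),\qquad t\to0 . \tag{19}$$

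The upper bound is (13) evaluated on $(\rho^*,v^*)$.

For the lower bound, let $\phi$ and $\eta$ be smooth, with $\eta=0$ at the walls. Since $w\rho v=-(w\rho)'$, we have $\int w\rho(\eta'-v\eta)=0$. Therefore

$$\frac d{d\tau}\int\rho\phi=\int\rho\big[\dot\phi+w\eta'+v(\phi'-w\eta)\big]\le\sigma+\int\rho\,\mathcal B, \tag{20}$$

where

$$\mathcal B=\dot\phi+\eta'+P^2+\frac{\kappa^2\eta^2}4+\kappa|\eta'-\eta P|,\qquad P=\frac{\phi'-\eta}2 .$$

The inequality uses $v(\phi'-w\eta)\le v^2+(\phi'-w\eta)^2/4$ and $|w-1|\le\kappa$.

As functions of $x$ and $\lambda=\tau/t$, the fields $\hat v=tv^*$ and $\hat\varphi=t\varphi$ do not depend on $t$. For $\mu>0$, put

$$p=\frac{\hat v\hat v'}{\hat v^2+\mu^2},\qquad A=\sqrt{\mu^2+(\hat v'-\hat vp)^2}.$$

Let $\phi_1$ be the smooth solution of

$$(\partial_\lambda+\hat v\partial_x)\phi_1=-2\hat v'/s^2-(2+2/\kappa)A,\qquad\phi_1|_{\lambda=0}=0 .$$

Take a smooth cutoff $0\le\omega(x)\le1$ that vanishes at the walls and equals 1 at distances beyond $\delta$. Choose

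$$\phi=\frac{2\hat\varphi}{\kappa^2t}+\phi_1,\qquad\eta=\frac{2\hat v}{\kappa^2t}+\omega\,(\phi_1'-2p).$$

Then $\hat vP=\hat vp+O(\delta)$, because $\hat v=O(\delta)$ wherever $\omega\ne1$. The terms of order $t^{-2}$ in $\mathcal B$ cancel. Using $\kappa^{-2}-1=s^{-2}$, we find

$$\begin{aligned}
t\mathcal B&=(\partial_\lambda+\hat v\partial_x)\phi_1+\frac{2\hat v'}{s^2}+2(\hat v'-\hat vP)+\frac2\kappa|\hat v'-\hat vP|+O(t)\\
&\le O(\delta)+O(t).
\end{aligned}$$

Here $O(\delta)$ may depend on $\mu$, and $O(t)$ may depend on $\mu$ and $\delta$.

Now integrate (20). The boundary term depends only on $\rho_0$ and $\rho_1$, so it can be evaluated along $\rho^*$. Since $\Delta S=\int_0^1\!\int\rho^*\hat v'\,dx\,d\lambda$, this gives

$$W_{\rm diss}\ge\frac{\mathcal W_2^2}{\kappa^2t}-\frac{2\Delta S}{s^2}-\Big(2+\frac2\kappa\Big)\int_0^1\!\!\int\rho^*A\,dx\,d\lambda-O(\delta)-O(t).$$

We have $\hat v'-\hat vp=\mu^2\hat v'/(\hat v^2+\mu^2)$, and $\hat v'=0$ almost everywhere on $\{\hat v=0\}$. By dominated convergence, the integral of $\rho^*A$ vanishes as $\mu\to0$. Taking $t\to0$, then $\delta\to0$, then $\mu\to0$ proves (19).

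## Illustrative examples

**Spreading on an interval.** Let $L=1$, $\rho_1=1$ and $\rho_0=[(1-a)^2+4ax]^{-1/2}$, with $0<a<1$. The limit $a\to1$ is the example of [1].

Label each characteristic by its final point $y$, and put $a_\tau=a(1-\tau/t)$. Then

$$x=y-a_\tau y(1-y),\qquad v^*=\frac{a\,y(1-y)}t,\qquad\rho^*=\frac1{1-a_\tau+2a_\tau y},$$

and $\mathcal W_2^2=a^2/30$.

The potential $V^*$ is the difference of two nondecreasing functions. The first, $-\ln\rho^*$, rises by at most $\ln\frac{1+a}{1-a}$ and is constant at $\tau=t$. The second, $\varphi$, rises by exactly $a/(6t)$.

Suppose that $H\ge\ln\frac{1+a}{1-a}$, which is the depth needed to hold $\rho_0$ in equilibrium. By (18), the value (1) then remains the minimum exactly when $t\ge a/(6H)$.

For $a=1/3$ and $H=\ln2$, we have $\kappa^{-2}=9$, $s^{-2}=8$ and $\Delta S=1-\ln(8/3)$. Hence

$$W^*_{\rm diss}=\frac1{270\,t}\quad\text{for }t\ge\frac1{18\ln2},$$

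$$W^*_{\rm diss}=\frac1{30\,t}-16\Big(1-\ln\frac83\Big)+o(1)\quad\text{as }t\to0 .$$

In fast driving the dissipation is nine times that given by (1).

**Transport against a load.** On a ring of unit length with a constant load $f\ge0$, the velocity is $v=-f-(V+\ln\rho)'$. Let $\langle\cdot\rangle$ denote the average over $\rho$, and let $J=\langle v\rangle$.

Periodicity gives $\langle e^V(v+f)\rangle=0$. With $M=\langle e^V\rangle$, the covariance of $e^V$ and $v$ is therefore $-M(J+f)$. The variance of $e^V$ is at most $(K-M)(M-1)\le s^2M^2$. The Cauchy–Schwarz inequality then gives

$$\sigma\ge J^2+\frac{(J+f)^2}{\sinh^2(H/2)}. \tag{21}$$

By convexity, (21) also holds for time averages. The known bound $\sigma\ge J^2$ [1,14] is its first term.

The bound is sharp at every $J$ and $f$. Let $Z$ be smooth, nonconstant and 1-periodic, with values in $(0,H)$, and let $\Lambda=\int_0^1e^Z\int_0^1e^{-Z}$. For an integer $N$, take

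$$\rho\propto e^{-Z(N(x-c\tau))},\qquad j=J+c(\rho-1),\qquad c=J+\frac{J+f}{\Lambda-1}.$$

This value of $c$ makes $v+f$ integrate to zero around the ring. The flow is therefore generated by a periodic potential $V=Z(N(x-c\tau))+O(1/N)$, which lies in $[0,H]$ for large $N$. Its dissipation rate is $J^2+(J+f)^2/(\Lambda-1)$. As $Z$ approaches a symmetric square wave of height $H$, $\Lambda-1\to s^2$.

In a periodic state the input power is $fJ+\sigma$. For $f,J>0$, (21) gives $\sigma\ge fJ/\sinh^2(H/4)$. The efficiency therefore has the sharp bound $\tanh^2(H/4)$, approached at $J=f/\cosh(H/2)$.

## Summary

The minimum work needed to drive an overdamped system between two distributions with a potential of depth $H$ has been reduced exactly to the convex problem (5). The dissipation has two causes: the friction of the mean flow, and the pumping that supplies the force a static potential of that depth cannot provide. Pumping multiplies the cost of fast driving by $\coth^2(H/2k_BT)$. For shallow potentials it dominates, and the cost becomes proportional to that of the Schrödinger bridge.

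Problem (5) is not solved here in closed form for general $t$ and $H$. The constructed protocols approach the infimum through ever finer and steeper layers. Further limits on resolution or force would leave all the lower bounds valid, but could prevent them from being approached.

Relaxation by fine layers is a standard idea in optimal design. It has been applied to two-phase heat conduction, and to the wave equation with time-dependent layouts [15]. It enters here because $h$ obeys a heat equation whose capacity and conductivity both equal $e^{-V}$. Transport by travelling potentials and the factor $\Lambda$ are also classical [16]. What is added here is optimality among all protocols of a given depth, with exact end points, and the explicit laws that follow from it.
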